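# A SHORT PROOF OF THE LYAPUNOV EXPONENT FORMULA FOR SYNCHRONOUS COUPLINGS OF REFLECTED BROWNIAN MOTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Chen and Jones showed that two reflected Brownian motions with a common driving noise in a smooth planar domain $D$ approach each other at the exponential rate $\Lambda(D)/(2|D|)$, provided that an explicit geometric quantity $\Lambda(D)$ is positive. We give a short proof of their theorem under the original hypotheses. It is based on one application of Itô's formula, to a family of harmonic functions indexed by the direction of the segment joining the particles. Neither excursion theory nor differentiability of the stochastic flow is needed.

## 1. Introduction and main results.

Let $D\subset\mathbb R^2$ be a bounded domain with $C^4$ boundary, possibly with holes, and let $\mathbf n$ be its inward unit normal. Given a planar Brownian motion $B$ and points $x_0,y_0\in\overline D$, let $X$ and $Y$ be the $\overline D$-valued solutions of

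$$X_t=x_0+B_t+\int_0^t\mathbf n(X_s)\,dL^X_s,\qquad Y_t=y_0+B_t+\int_0^t\mathbf n(Y_s)\,dL^Y_s.\tag{1.1}$$

The local times $L^X$ and $L^Y$ are continuous and non-decreasing, and each grows only when its particle is on $\partial D$. The pair $(X,Y)$ is a strong Markov process, known as the synchronous coupling.

Write $\nu$ for the curvature of $\partial D$, signed so that it is positive for a disc. We keep the two assumptions of [BCJ]. First, $\nu$ has finitely many zeros, and its derivative does not vanish at any of them. Second, no unit vector is the normal at more than $N_1$ boundary points, for some $N_1<\infty$. Both theorems below are due to Burdzy, Chen and Jones [BCJ]; our contribution is the proof.

**Theorem 1.1.** *If $D$ has at most one hole, then $|X_t-Y_t|\to0$ a.s. as $t\to\infty$, for all $x_0,y_0\in\overline D$.*

The same conclusion was obtained in [BC] for polygonal domains and for lip domains. Earlier, Cranston and Le Jan [CLJ1, CLJ2] had shown that the particles never meet in a disc, and more generally in a large class of convex domains.

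Theorem 1.1 is a consequence of an exact formula for the rate. Let $dx$ denote arc length on $\partial D$, and let $\alpha(x,y)\in[0,\pi/2]$ be the angle between the tangent lines at $x$ and $y$. Let $P(x,y)$ be the Poisson kernel of $D$, and for $x\in\partial D$ put

$$\omega_x(dy)=\partial_{\mathbf n(x)}P(x,y)\,dy .$$

This is the measure that [BCJ] defines through the Martin kernel. In both definitions the density is the mixed normal derivative of the symmetric Green function, normalized to behave like $1/(\pi|x-y|^2)$ as $y\to x$. The area of $D$ is denoted $|D|$.

**Theorem 1.2.** *Suppose that*

$$\Lambda(D)=\int_{\partial D}\nu(x)\,dx+\int_{\partial D}\int_{\partial D}|\log\cos\alpha(x,y)|\,\omega_x(dy)\,dx\tag{1.2}$$

*is positive. Then for all distinct $x_0,y_0\in\overline D$, a.s.,*

$$\lim_{t\to\infty}\frac{\log|X_t-Y_t|}{t}=-\frac{\Lambda(D)}{2|D|}.\tag{1.3}$$

The case $x_0=y_0$ has to be excluded, since then $X\equiv Y$.

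Here is the idea. When the particles are very close, a push from the boundary changes the normal component of $Y-X$ and leaves the tangential component almost intact. We therefore take a power of the tangential component, regard it as a function on $\partial D$, and extend it harmonically to $D$. Evaluated along the coupling, the extension is a martingale while the particles are away from the boundary, and it hardly reacts to the pushes. What remains are two ordinary local time integrals, which produce the two terms of (1.2). A small positive power gives the upper bound in (1.3), and a small negative power gives the lower bound.

The proof in [BCJ], the only one we know of, occupies most of an 80-page article. It matches the changes of $\log|X-Y|$ with excursions of $X$. Its hardest part is a bound on the expected change when the particles reach the boundary in a nearly perpendicular position. We need no such bound. We prove the upper bound in (1.3) first, and there these events have a favorable sign. Once the distance is known to decay exponentially, all linearization errors are summable, and dangerously steep positions occur only during a bounded period of time. For that period it is enough to know that the particles do not meet.

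Several ingredients have earlier sources. Passing to polar coordinates and correcting by a function of the angle goes back to Khas'minskii [Kh]. Powers of the distance with such a correction were used for smooth stochastic flows by Baxendale and Stroock [BS]. The description of the linearized reflected flow by tangential projections is developed in [H, B, A]; it motivates our construction, but we use no result of these papers. Letting one particle chase the other (Lemma 3.1) and moving the pair away from a perpendicular position (Lemma 4.2) are ideas from [BCJ], for which we give shorter arguments. The cone argument in Step 1 of Lemma 4.2 is a variant of [BCP, Lemma 2.1].

Section 2 derives Theorem 1.1 and works out an example. Section 3 contains the deterministic and analytic preparation. The main identity and the proof of Theorem 1.2 are in Section 4.

## 2. An example and remarks.

**Proof of Theorem 1.1.** We may assume that $x_0\ne y_0$. By the Gauss–Bonnet theorem, the first term of (1.2) is $2\pi(1-k)$, where $k$ is the number of holes. The second term is strictly positive, because for each $x$ the angle $\alpha(x,y)$ vanishes for only finitely many $y$. So $\Lambda(D)>0$ for $k\le1$, and Theorem 1.2 applies. $\square$

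**Example 2.1.** The unit disc in $\mathbb C$ shows how a harmonic extension produces the double integral. The tangential component of $e^{i\theta}$ at $y\in\partial D$ has modulus $|1-y^2e^{-2i\theta}|/2$. The harmonic extension of its logarithm is $\log|1-x^2e^{-2i\theta}|-\log2$. If $e^{i\theta}$ is tangent at $y$, this equals $\log((1+\rho^2)/2)$ at $x=\rho y$, so its inward derivative at $y$ is $-1$. By (3.3) below, the inner integral in (1.2) equals $1$. Hence $\Lambda(D)=4\pi$, and the limit in (1.3) is $-2$.

**Remark 2.2.** The assumption on the zeros of $\nu$ enters our proof of Theorem 1.2 only through (3.4). The constant $N_1$ enters only in Step 2 of Lemma 4.2. We do not address the question, raised in [BCJ], of whether $\Lambda(D)$ can be negative.

## 3. Skorokhod transforms and harmonic extensions.

*Notation.* We identify $\mathbb R^2$ with $\mathbb C$ and write $u\cdot v$ for the scalar product. Define $\vartheta(x)$ modulo $2\pi$ by $\mathbf n(x)=ie^{i\vartheta(x)}$. Then $e^{i\vartheta}$ is a unit tangent, $\vartheta$ is $C^3$, and its derivative along that tangent is $\nu$. Let $r$ be the signed distance to $\partial D$, positive in $D$. It is $C^2$ near $\partial D$, and $\nabla r=\mathbf n$ on $\partial D$. For a function $f$ on $\partial D$, set

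$$\bar f=\frac1{2|D|}\int_{\partial D}f(x)\,dx,\qquad\text{and let}\qquad\lambda=\frac{\Lambda(D)}{2|D|}.$$

We write $\mathbf P^{x,y}$ for the law of the coupling started at $(x,y)$, and $(\mathcal F_t)$ for the filtration of $B$. The letter $c$ stands for positive constants that depend only on $D$ and may change from line to line. The exterior ball condition gives a constant $c_0$ with

$$(y-x)\cdot\mathbf n(x)\ge-c_0|y-x|^2,\qquad x\in\partial D,\ y\in\overline D.\tag{3.1}$$

Apart from textbook stochastic calculus, we use four classical facts.

**(F1)** For every starting point in $\overline D$ and every continuous driving path, the Skorokhod equation has a unique solution. The solution depends continuously on the point and the path, for uniform convergence on bounded time intervals [LS, Theorem 1.1].

**(F2)** Harmonic extension is a bounded operator from $C^3(\partial D)$ to $C^2(\overline D)$. For $f\in C^2(\partial D)$, the Neumann problem $\Delta u=2\bar f$, $\partial_{\mathbf n}u=-f$ has a solution in $C^2(\overline D)$. See [GT, Chapter 6] and [N].

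**(F3)** $P(x,y)\le c\,r(x)/|x-y|^2$ for $x\in D$ and $y\in\partial D$ [Kr]. In particular, $P(x,y)\le c/r(x)$ and $\omega_x(dy)\le c|x-y|^{-2}dy$.

**(F4)** The transition density of reflected Brownian motion in $D$ is bounded, uniformly for $t\ge1$ [BH].

We also recall that a continuous local martingale $M$ with $M_0=0$ satisfies

$$\mathbf P\Big(\sup_{t\ge0}\big(M_t-\tfrac12\langle M\rangle_t\big)\ge a\Big)\le e^{-a},\qquad a>0.\tag{3.2}$$

Finally, let $x\in\partial D$, and let $v$ be the Poisson integral of an integrable function $f$ with $f(y)=O(|x-y|^2)$ as $y\to x$. For small $\varepsilon$, (F3) gives $P(x+\varepsilon\mathbf n(x),y)\le c\,\varepsilon|x-y|^{-2}$. By dominated convergence,

$$\partial_{\mathbf n}v(x)=\int_{\partial D}f(y)\,\omega_x(dy).\tag{3.3}$$

**Lemma 3.1.** *For every $\varepsilon>0$,*

$$\inf_{x,y\in\overline D}\mathbf P^{x,y}\big(|X_t-Y_t|<\varepsilon\text{ for some }t\big)>0.$$

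**Proof.** Fix a starting pair. Let $\mathcal R$ be the closure of the set of pairs that can be reached from it, in finite time, with a continuous driving path. By (F1), $\mathcal R$ is invariant under all such paths. We claim that $\mathcal R$ meets the diagonal.

Let $(x,y)\in\mathcal R$ minimize the length $\ell$ of the shortest path in $\overline D$ between the two points, and suppose that $\ell>0$. Let $\gamma:[0,\ell]\to\overline D$ be a shortest path from $x$ to $y$ with unit speed, and drive both particles by $\gamma-x$. The first particle follows $\gamma$. The second follows

$$\beta_t=y+\gamma_t-x+\int_0^t\mathbf n(\beta_s)\,dl_s .$$

Apply the chain rule to a $C^1$ function that agrees with $r$ near $\partial D$. It gives $l_t-l_s\le c(t-s)$ whenever $s<t$ and $\beta_s,\beta_t\in\partial D$. Hence $l$ and $\beta$ are Lipschitz. At almost every time when $\beta$ is on $\partial D$, its velocity is tangent. Therefore $|\beta'|^2=1-(l')^2$ a.e.

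The final pair $(y,\beta_\ell)$ belongs to $\mathcal R$, and its points are joined by $\beta$. Minimality of $\ell$ forces $l\equiv0$. Thus $(y,2y-x)$ is another minimizer. Repeating the argument, we get $x+k(y-x)\in\overline D$ for every $k\ge1$, which is impossible. This proves the claim.

So some driving path brings the particles within distance less than $\varepsilon$. By (F1), the same holds for all nearby starting pairs and all nearby paths, and these paths have positive Wiener measure. Compactness of $\overline D\times\overline D$ completes the proof. $\square$

**Lemma 3.2.** *For $f\in C(\partial D)$ and $\delta>0$,*

$$\lim_{a\to\infty}\ \sup_{x,y\in\overline D}\mathbf P^{x,y}\Big(\Big|\int_0^tf(X_s)\,dL^X_s-\bar f\,t\Big|>a+\delta t\ \text{ for some }t\Big)=0.$$

*In particular, $t^{-1}\int_0^tf(X_s)\,dL^X_s\to\bar f$ a.s. The same statements hold for $Y$.*

**Proof.** If $f\in C^2(\partial D)$, take $u$ from (F2). Itô's formula gives

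$$\int_0^tf(X_s)\,dL^X_s-\bar f\,t=u(X_0)-u(X_t)+\int_0^t\nabla u(X_s)\cdot dB_s .$$

Both $u$ and $\nabla u$ are bounded, so the assertion follows from (3.2), applied to small positive and negative multiples of the stochastic integral. For continuous $f$, approximate uniformly by $C^2$ functions and control the error by the case $f\equiv1$. $\square$

We now construct the harmonic functions. Fix a smooth, even, convex function $m$ with $m(u)=|u|$ for $|u|\ge1$. For $0<\eta\le1/2$, let $m_\eta(u)=\eta\,m(u/\eta)$. Then $m(0)>0$ and

$$\max(|u|,m(0)\eta)\le m_\eta(u)\le\max(|u|,\eta),\qquad0\le u\,m_\eta'(u)\le m_\eta(u).$$

For $0<|p|\le1/4$, $x\in D$ and $\theta\in\mathbb R$, define

$$h(x,\theta)=h_{p,\eta}(x,\theta)=\log\int_{\partial D}m_\eta\big(\cos(\theta-\vartheta(y))\big)^p\,P(x,y)\,dy,$$

and extend $h$ continuously to $x\in\overline D$. The function $h$ has period $\pi$ in $\theta$, and $e^h$ is harmonic in $x$. Below, $\nabla$, $\Delta$ and $\partial_{\mathbf n}$ act on $x$. For $x\in\partial D$, let

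$$b_{p,\eta}(x)=\partial_{\mathbf n}h(x,\theta)\big|_{\theta=\vartheta(x)},\qquad b_p(x)=\int_{\partial D}\big(\cos^p\alpha(x,y)-1\big)\,\omega_x(dy).$$

**Lemma 3.3.** *(i) There is an absolute constant $\kappa>0$ such that $h$ and its partial derivatives of order at most two in $x$ and at most two in $\theta$ are continuous on $\overline D\times\mathbb R$ and bounded by $c\eta^{-\kappa}$.*

*(ii) As $\eta\to0$, $b_{p,\eta}\to b_p$ uniformly. In particular, $b_p$ is continuous.*

*(iii) As $p\to0$, $\ \bar b_p/p-\bar\nu\to-\lambda$.*

*(iv) If $p<0$ and $\eta'<\eta$, then*

$$b_{p,\eta}\le b_p,\qquad0\le h_{p,\eta}(x,\theta)\le\log\frac c{r(x)},\qquad h_{p,\eta'}\le h_{p,\eta}+|p|\log\frac\eta{\eta'}.$$

**Proof.** (i) The boundary values of $\partial_\theta^je^h$, $j\le2$, have $C^3$ norm at most $c$ times a fixed power of $1/\eta$. Now use (F2) and the bound $e^h\ge c\eta$.

(ii) We can cover $\partial D$ by finitely many arcs, on each of which $|\vartheta'|$ or $|\vartheta''|$ is bounded away from zero. Hence, uniformly in $\theta$, the set $\{y:|\cos(\theta-\vartheta(y))|\le u\}$ has length at most $cu^{1/2}$. Summing over dyadic scales gives

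$$\int_{\{|\cos(\theta-\vartheta(y))|\le u\}}|\cos(\theta-\vartheta(y))|^{-1/4}\,dy\le cu^{1/4},\qquad0<u\le1.\tag{3.4}$$

Together with (F3) and $1-\cos\alpha(x,y)\le c|x-y|^2$, this shows that $b_p$ is bounded. Since $h(x,\vartheta(x))=0$, formula (3.3) applied to $e^h-1$ yields

$$b_{p,\eta}(x)=\int_{\partial D}\big(m_\eta(\cos\alpha(x,y))^p-1\big)\,\omega_x(dy).\tag{3.5}$$

The integrands for $b_{p,\eta}$ and $b_p$ differ only where $\cos\alpha<\eta$. There $|x-y|\ge c$, so $\omega_x$ has a bounded density, and the integrands differ by at most $\cos^{-1/4}\alpha$. Thus $|b_{p,\eta}-b_p|\le c\eta^{1/4}$ by (3.4).

(iii) We have $(\cos^p\alpha-1)/p\to\log\cos\alpha$, and $|\cos^p\alpha-1|/|p|\le4(\cos^{-1/4}\alpha-1)$. The last function is integrable for $\omega_x(dy)\,dx$, because $b_{-1/4}$ is bounded. Apply dominated convergence.

(iv) The first inequality follows from (3.5) and $m_\eta(u)\ge|u|$. The bounds on $h_{p,\eta}$ follow from $|u|\le m_\eta(u)\le1$ on $[-1,1]$, (F3) and (3.4). The last inequality follows from $m_{\eta'}\ge(\eta'/\eta)m_\eta$. $\square$

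## 4. Arguments based on Itô's formula.

Let $x_0\ne y_0$, $T=\inf\{t:X_t=Y_t\}$ and $L=L^X+L^Y$. Put $R_t=|Y_t-X_t|$, and for $t<T$ write

$$Y_t-X_t=R_te^{i\theta_t},$$

with $\theta$ continuous. Let $\phi^X_t=\theta_t-\vartheta(X_t)$ when $X_t\in\partial D$, and $\phi^Y_t=\theta_t-\vartheta(Y_t)$ when $Y_t\in\partial D$. By (1.1), $Y-X$ has locally finite variation, and

$$d\log R=\frac{-\sin\phi^X\,dL^X+\sin\phi^Y\,dL^Y}{R},\qquad d\theta=\frac{-\cos\phi^X\,dL^X+\cos\phi^Y\,dL^Y}{R}.\tag{4.1}$$

By (3.1),

$$\sin\phi^X\ge-c_0R,\qquad\sin\phi^Y\le c_0R.\tag{4.2}$$

These formulas have two consequences. For $s\le t<T$,

$$\log(R_t/R_s)\le c_0(L_t-L_s).\tag{4.3}$$

Also, $|\sin\phi^X|\le\sin\phi^X+2c_0R$ and $|\sin\phi^Y|\le-\sin\phi^Y+2c_0R$, so integrating the formula for $dR$ gives

$$\int_s^t\big(|\sin\phi^X|\,dL^X+|\sin\phi^Y|\,dL^Y\big)\le R_s+2c_0\int_s^tR\,dL.\tag{4.4}$$

Thus, when $R$ is small, nearly all the local time is accumulated while $Y-X$ is nearly tangent.

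Call a time $t<T$ *$\eta$-steep* if $X_t\in\partial D$ and $|\cos\phi^X_t|\le\eta$, or if $Y_t\in\partial D$ and $|\cos\phi^Y_t|\le\eta$. We write $F|_s^t$ for $F_t-F_s$.

**Lemma 4.1.** *Let $h=h_{p,\eta}$, $M_t=\int_0^{t\wedge T}\nabla h(X_s,\theta_s)\cdot dB_s$ and $Q=M-\frac12\langle M\rangle$. There is a continuous non-decreasing process $V$ on $[0,T)$, which grows only at $\eta$-steep times, such that a.s., for all $s\le t<T$,*

$$\big(p\log R+h(X,\theta)\big)\Big|_s^t=(Q-pV)\Big|_s^t+\int_s^t\big(b_{p,\eta}(X)\,dL^X-p\,\nu(Y)\,dL^Y\big)+\mathcal E(s,t),\tag{4.5}$$

*where, for a constant $c_1$ depending only on $D$,*

$$|\mathcal E(s,t)|\le c_1\eta^{-\kappa}\Big(R_s+\int_s^tR\,dL\Big).\tag{4.6}$$

**Proof.** Since $e^h$ is harmonic, $\Delta h=-|\nabla h|^2$. Itô's formula therefore gives

$$dh(X,\theta)=dQ+\partial_{\mathbf n}h(X,\theta)\,dL^X+\partial_\theta h(X,\theta)\,d\theta .$$

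For $y\in\partial D$ and $\phi=\theta-\vartheta(y)$ we have $h(y,\theta)=p\log m_\eta(\cos\phi)$. Hence

$$p\sin\phi+\partial_\theta h(y,\theta)\cos\phi=p\,\chi(\phi)\sin\phi,\qquad\text{where }\ \chi(\phi)=1-\frac{\cos\phi\ m_\eta'(\cos\phi)}{m_\eta(\cos\phi)}.$$

Note that $0\le\chi\le1$, and that $\chi(\phi)=0$ when $|\cos\phi|\ge\eta$. Combining these formulas with (4.1), we obtain

$$\begin{aligned}d\big(p\log R+h(X,\theta)\big)=dQ&+\partial_{\mathbf n}h(X,\theta)\,dL^X+\cos\phi^Y\,\frac{\partial_\theta h(X,\theta)-\partial_\theta h(Y,\theta)}{R}\,dL^Y\\&-\frac pR\Big(\chi(\phi^X)\sin\phi^X\,dL^X-\chi(\phi^Y)\sin\phi^Y\,dL^Y\Big).\end{aligned}\tag{4.7}$$

We treat the three local time terms in turn, using Lemma 3.3 (i).

The function $\partial_{\mathbf n}h$ is Lipschitz and $\pi$-periodic in $\theta$, and the distance from $\phi$ to $\pi\mathbb Z$ is at most $2|\sin\phi|$. So, when $X\in\partial D$,

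$$\partial_{\mathbf n}h(X,\theta)=b_{p,\eta}(X)+O(\eta^{-\kappa}|\sin\phi^X|).$$

By Taylor's formula, the coefficient of $dL^Y$ on the first line of (4.7) is $g(Y,\theta)+O(\eta^{-\kappa}R)$, where

$$g(y,\theta)=-\cos(\theta-\vartheta(y))\ e^{i\theta}\cdot\nabla\partial_\theta h(y,\theta).$$

This function is also Lipschitz and $\pi$-periodic in $\theta$. At $\theta=\vartheta(y)$ it is minus the tangential derivative of $\partial_\theta h(\cdot,\theta)$ at $y$. For boundary points $z$ near $y$ we have $\partial_\theta h(z,\theta)=-p\tan(\theta-\vartheta(z))$, so $g(y,\vartheta(y))=-p\nu(y)$. The coefficient therefore equals

$$-p\,\nu(Y)+O\big(\eta^{-\kappa}(|\sin\phi^Y|+R)\big).$$

Finally, define $V_0=0$ and

$$dV=R^{-1}\big(\chi(\phi^X)|\sin\phi^X|\,dL^X+\chi(\phi^Y)|\sin\phi^Y|\,dL^Y\big).$$

By (4.2), the second line of (4.7) differs from $-p\,dV$ by at most $2c_0(\chi(\phi^X)\,dL^X+\chi(\phi^Y)\,dL^Y)$. Moreover $\chi(\phi)\le2|\sin\phi|$, because $\eta\le1/2$.

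Adding the three errors and applying (4.4) gives (4.6). $\square$

**Lemma 4.2.** *If $x_0\ne y_0$, then $T=\infty$ a.s.*

**Proof.** *Step 1.* We show that, a.s. on $\{T<\infty\}$, there is $s<T$ such that, possibly after exchanging $X$ and $Y$,

$$R\text{ is non-increasing and }R\le3r(Y)\text{ on }[s,T).\tag{4.8}$$

The point $\xi=X_T=Y_T$ lies on $\partial D$, since $Y-X$ does not change while both particles are in $D$. Use (4.5) with $p=-1/4$ and $\eta=1/2$, and let $t\uparrow T$. The left side tends to infinity, while all terms on the right except $V$ stay bounded. Hence $\frac12$-steep times accumulate at $T$.

Let $\psi=\theta-\vartheta(\xi)$. Choose $s<T$ so that, on $[s,T)$, we have $c_0R<1/10$, and the angles $\phi^X,\phi^Y$ are within $1/10$ of $\psi$ modulo $2\pi$ whenever they are defined. At $\frac12$-steep times in this interval, $|\sin\psi|\ge\sqrt3/2-1/10>3/4$.

If $\sin\psi\ge1/2$, then $Y\notin\partial D$ by (4.2). So while $\sin\psi\in[1/2,3/4]$, formula (4.1) gives

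$$d\sin\psi=-R^{-1}\cos\psi\,\cos\phi^X\,dL^X\le0,$$

the two cosines having the same sign. Therefore $\sin\psi$ cannot pass from $1/2$ to $3/4$. By symmetry, it cannot pass from $-1/2$ to $-3/4$. Since $|\sin\psi|>3/4$ at times arbitrarily close to $T$, we conclude that $|\sin\psi|>1/2$ throughout $[s,T)$.

Exchanging the particles if necessary, we may assume that $\sin\psi>1/2$ on this interval. Then $Y$ stays in $D$, and $dR=-\sin\phi^X\,dL^X\le0$. Furthermore, as $t\uparrow T$,

$$r(Y_t)\ge r(Y_t)-r(X_t)=R_t(\sin\psi_t+o(1)).$$

Increasing $s$, we obtain (4.8).

Let $E$ be the event that $0<T<\infty$ and (4.8) holds with $s=0$, and let $q(x,y)=\mathbf P^{x,y}(E)$. By symmetry and the Markov property at rational times, it suffices to prove that $q\equiv0$. Let $S$ be the first time that $Y$ hits $\partial D$, and note that $T=S$ on $E$. Until time $S$, the process $Y$ is an ordinary Brownian motion. Near $\partial D$, the process $r(Y)$ is then a one-dimensional Brownian motion with a bounded drift.

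*Step 2.* We find $K>3$ such that, for all small $d>0$,

$$q(x,y)\le1/2\qquad\text{if }r(y)=Kd\text{ and }0<|x-y|\le3d.\tag{4.9}$$

Let $U$ be the first time that $r(Y)=3d$. By the last remark of Step 1, the variables $(S-U)/d^2$ are tight as $d\to0$, uniformly in $Y_U$. Hence there is $K_1$, independent of $K$, such that for small $d$, with probability at least $3/4$,

$$|Y_t-Y_S|\le K_1d\quad\text{for all }t\in[U,S].\tag{4.10}$$

Let $J$ be the arc of $\partial D$ with midpoint $Y_S$ and length $4(K_1+3)d$. There are at most $2N_1$ boundary points at which $\mathbf n$ is parallel to $y-x$. By (F3), the density of $Y_S$ is at most $c/(Kd)$. So the probability that $J$ contains one of these points is at most $cN_1(K_1+3)/K$. Fix $K$ so that this is at most $1/4$.

Suppose that (4.10) holds, that $J$ contains none of these points, and that $E$ occurs. Then $R\le3d$ on $[0,S]$, so $X$ does not touch $\partial D$ before time $U$. For small $d$, all boundary points that it visits during $[U,S]$ lie in $J$. Let $v$ be a unit vector perpendicular to $y-x$. Then

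$$0=(Y_S-X_S)\cdot v=-\int_0^S\mathbf n(X_t)\cdot v\ dL^X_t .$$

The function $\mathbf n\cdot v$ is continuous and has no zero on the arc $J$, so $L^X_S=0$. But then $Y_S-X_S=y-x\ne0$, a contradiction. This proves (4.9).

*Step 3.* Suppose that $r(y)=d$ is small. With probability at least $1/(2K)$, the process $r(Y)$ reaches $Kd$ before time $S$. If $E$ occurs, then $R\le3d$ at that moment. By (4.9) and the strong Markov property, $q(x,y)\le1-1/(4K)$ for every $x$.

Now take any $x\in\overline D$ and $y\in D$; for $y\in\partial D$, clearly $q(x,y)=0$. Let $U_k$ be the first time that $r(Y)\le1/k$. For large $k$,

$$\mathbf P^{x,y}(E\mid\mathcal F_{U_k})\le q(X_{U_k},Y_{U_k})\le1-1/(4K).$$

We have $U_k\uparrow S$, and $E$ is determined by the paths on $[0,S)$. By Lévy's zero–one law, the left side converges to $\mathbf 1_E$. Hence $q(x,y)=0$. $\square$

**Proof of Theorem 1.2.** By Lemma 4.2, identity (4.5) holds for all $0\le s\le t<\infty$.

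*Step 1. The upper bound.* Fix $\delta\in(0,\lambda/3)$. By Lemma 3.3 (ii) and (iii), we can choose $p>0$ and $\eta$ so that

$$\bar b_{p,\eta}-p\bar\nu\le-p(\lambda-\delta).$$

Choose $\varepsilon>0$ so small that $\varepsilon_1=c_1\eta^{-\kappa}\varepsilon$ satisfies $\varepsilon_1|\partial D|/|D|\le p\delta$, where $|\partial D|$ is the length of the boundary. Since $p>0$, the term containing $V$ in (4.5) is non-positive. So, if $R\le\varepsilon$ on $[0,t]$, then

$$p\log\frac{R_t}{R_0}\le2\sup|h|+\varepsilon_1+Q_t+\int_0^t(b_{p,\eta}+\varepsilon_1)(X)\,dL^X+\int_0^t(\varepsilon_1-p\nu)(Y)\,dL^Y .$$

By (3.2) and Lemma 3.2, there is $a>0$, independent of the starting points, with the following property: with probability at least $1/2$, the right side is at most $pa-p(\lambda-3\delta)t$ for all $t$. If $R_0<\varepsilon e^{-a}$, then on this event $R$ never reaches $\varepsilon$, and the estimate holds forever.

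Let $F$ be the event that $\limsup_{t\to\infty}t^{-1}\log R_t\le-\lambda+3\delta$, with the convention $\log0=-\infty$. We have shown that $\mathbf P^{x,y}(F)\ge1/2$ if $|x-y|<\varepsilon e^{-a}$. The event $F$ is invariant under time shifts. By Lemma 3.1 and the strong Markov property, $\inf_{x,y}\mathbf P^{x,y}(F)>0$. By Lévy's zero–one law, $\mathbf P^{X_t,Y_t}(F)\to\mathbf 1_F$ a.s., so $F$ has probability one. Letting $\delta\to0$, we get

$$\limsup_{t\to\infty}t^{-1}\log R_t\le-\lambda\quad\text{a.s.}\tag{4.11}$$

*Step 2. Very steep times eventually stop occurring.* Now fix $p\in[-1/4,0)$ and $0<\delta<\lambda/(2\kappa)$. For integers $j\ge0$, put

$$\eta_j=\tfrac12e^{-\delta j},\qquad h^j=h_{p,\eta_j}.$$

On $[j,j+1]$ we use Lemma 4.1 with $\eta=\eta_j$. Accordingly, we now let $M_t=\int_0^t\nabla h^{\lfloor s\rfloor}(X_s,\theta_s)\cdot dB_s$ and $Q=M-\frac12\langle M\rangle$. The following statements hold a.s.

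(a) $L_t/t$ has a finite limit, so $L_{j+1}-L_j=o(j)$. This is Lemma 3.2.

(b) $\sum_j\eta_j^{-\kappa}(1+L_{j+1})\sup_{[j,j+1]}R<\infty$, by (a) and (4.11). In particular, the error bounds (4.6) for the intervals $[j,j+1]$ are summable.

(c) $\sup_tQ_t<\infty$, and $\sup_{t\in[j,j+1]}(Q_t-Q_j)\le2\log j$ for large $j$. This follows from (3.2) and the Borel–Cantelli lemma.

(d) $h^j(X_j,\theta_j)=O(\log j)$. Indeed, $r(X_j)\ge j^{-2}$ for large $j$, by (F4) and the Borel–Cantelli lemma, and Lemma 3.3 (iv) applies.

Suppose that $[j,j+1]$ contains an $\eta_j$-steep time, and let $t$ be the first one. Then $V$ is constant on $[j,t]$. By (4.5), (4.3), the bound $b_{p,\eta_j}\le b_p\le c$, and (a)–(d),

$$h^j(X_t,\theta_t)\le h^j(X_j,\theta_j)+(Q_t-Q_j)+c(L_{j+1}-L_j)+o(1)\le o(j).$$

On the other hand, at time $t$ one of the particles is at a point $z\in\partial D$ with $|\cos(\theta_t-\vartheta(z))|\le\eta_j$. At this point, $h^j(z,\theta_t)\ge|p|\log(1/\eta_j)\ge|p|\delta j$. Since $|X_t-z|\le R_t$, Lemma 3.3 (i) and (b) give

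$$h^j(X_t,\theta_t)\ge|p|\delta j-o(1).$$

The two estimates are incompatible for large $j$. Hence, a.s., there is $j_0$ such that $[j,j+1]$ contains no $\eta_j$-steep time for any $j\ge j_0$.

*Step 3. The lower bound.* Add the identities (4.5) over the consecutive unit intervals between $j_0$ and $t$, the last one possibly incomplete. By Step 2, the terms containing $V$ vanish. By (b) and (c), the total contribution of $\mathcal E$ and $Q$ is bounded above. By Lemma 3.3 (iv), each change from $h^j$ to $h^{j+1}$ costs at most $|p|\delta$, and we have $h^j\ge0$ and $b_{p,\eta_j}\le b_p$. Therefore, a.s., as $t\to\infty$,

$$p\log R_t\le O(1)+|p|\delta t+\int_0^tb_p(X)\,dL^X-p\int_0^t\nu(Y)\,dL^Y .$$

Divide by $pt$, which is negative, and apply Lemma 3.2. This yields

$$\liminf_{t\to\infty}t^{-1}\log R_t\ge-\delta+\bar b_p/p-\bar\nu\quad\text{a.s.}$$

Let $\delta\downarrow0$ and $p\uparrow0$ along sequences. By Lemma 3.3 (iii), the right side tends to $-\lambda$. Together with (4.11), this proves (1.3). $\square$

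## REFERENCES

[A] S. Andres, Pathwise differentiability for SDEs in a smooth domain with reflection, *Electron. J. Probab.* **16** (2011), 845–879.

[BH] R. F. Bass and P. Hsu, Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains, *Ann. Probab.* **19** (1991), 486–508.

[BS] P. H. Baxendale and D. W. Stroock, Large deviations and stochastic flows of diffeomorphisms, *Probab. Theory Related Fields* **80** (1988), 169–215.

[B] K. Burdzy, Differentiability of stochastic flow of reflected Brownian motions, *Electron. J. Probab.* **14** (2009), 2182–2240.

[BC] K. Burdzy and Z.-Q. Chen, Coalescence of synchronous couplings, *Probab. Theory Related Fields* **123** (2002), 553–578.

[BCJ] K. Burdzy, Z.-Q. Chen and P. Jones, Synchronous couplings of reflected Brownian motions in smooth domains, *Illinois J. Math.* **50** (2006), 189–268; arXiv:math/0501486.

[BCP] K. Burdzy, Z.-Q. Chen and S. Pal, Brownian earthworm, *Ann. Probab.* **41** (2013), 4002–4049.

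[CLJ1] M. Cranston and Y. Le Jan, On the noncoalescence of a two point Brownian motion reflecting on a circle, *Ann. Inst. H. Poincaré Probab. Statist.* **25** (1989), 99–107.

[CLJ2] M. Cranston and Y. Le Jan, Noncoalescence for the Skorohod equation in a convex domain of $\mathbb R^2$, *Probab. Theory Related Fields* **87** (1990), 241–252.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, second edition, Springer, Berlin, 1983.

[H] E. P. Hsu, Multiplicative functional for the heat equation on manifolds with boundary, *Michigan Math. J.* **50** (2002), 351–367.

[Kh] R. Z. Khas'minskii, Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems, *Theory Probab. Appl.* **12** (1967), 144–147.

[Kr] S. G. Krantz, Calculation and estimation of the Poisson kernel, *J. Math. Anal. Appl.* **302** (2005), 143–148.

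[LS] P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* **37** (1984), 511–537.

[N] G. Nardi, Schauder estimate for solutions of Poisson's equation with Neumann boundary condition, *Enseign. Math.* **60** (2014), 421–435.
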